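\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\med}{\operatorname{med}}

\begin{document}
\title[The Calder\'on problem modulo errors of low rank]{Reconstruction in the partial data Calder\'on problem modulo errors of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a bounded potential on an admissible manifold of dimension $n\ge3$ can be reconstructed exactly from its partial Dirichlet-to-Neumann map after an unknown operator $R$ has been added to that map. The error may have any size and act in any directions. We require only that its singular values satisfy $j^{-1/(n-2)}\log s_j(R)\to-\infty$, so every error of finite rank is allowed. The sets carrying the Dirichlet and the Neumann data may be disjoint. We also prove that the difference of the partial Dirichlet-to-Neumann maps of two distinct potentials has singular values at least $\exp(-Cj^{1/(n-2)})$. The procedure solves a regularized boundary integral equation for about $\tau^{n-2}$ complex geometrical optics solutions at once and takes the median eigenvalue of the resulting matrix.
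\end{abstract}

\maketitle

\section{Introduction}
Calder\'on \cite{Cal} asked whether boundary voltages and currents determine the conductivity of a body. For the related Schr\"odinger equation in dimension $n\ge3$, uniqueness is due to Sylvester and Uhlmann \cite{SyU}, and reconstruction to Nachman \cite{Na} and Novikov \cite{No}.
\medskip

Much later work asks how much of the Dirichlet-to-Neumann map can be discarded. Bukhgeim and Uhlmann \cite{BU} and Kenig, Sj\"ostrand and Uhlmann \cite{KSU} restricted the measurements to the front and back faces of the boundary, and Nachman and Street \cite{NaS} made this constructive. On admissible manifolds \cite{DKSU}, the corresponding uniqueness and reconstruction results are those of Kenig and Salo \cite{KSa} and of Assylbekov \cite{As}. Recently, uniqueness from a single arbitrary boundary patch was proved on all smooth manifolds \cite{OAI,CFKU}; see also \cite{FK}.
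\medskip

In all of these results the discarded information is attached to a known part of the boundary, and the remaining data are exact. Here we also allow the remaining data to be wrong by an arbitrary amount in a set of directions which is thin but unknown. The simplest form of the question is whether the Dirichlet-to-Neumann maps of two distinct potentials can differ by an operator of finite rank.
\medskip

The linearized question concerns Toeplitz operators of finite rank. It was answered for holomorphic functions by Luecking \cite{Lu} and for Euclidean harmonic functions by Alexandrov and Rozenblum \cite{AR}. On the nonlinear side, Isozaki \cite{Iz} showed that finitely many eigenvalues and eigenfunctions may be dropped from boundary spectral data, which involve all energies. Ramm \cite{Ra} showed that part of the phase shifts at one energy determines a compactly supported radial potential. We treat general potentials at one energy, with partial data and with errors of infinite rank.
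\medskip

We now formulate the problem. Let $(M,g)$ be a compact connected Riemannian manifold with smooth boundary, of dimension $n\ge3$. By a \emph{potential} we mean a function $q\in L^\infty(M;\C)$ for which $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$. Its Dirichlet-to-Neumann map is $\Lambda_qf=\p_\nu u$, where $(-\Delta_g+q)u=0$ and $u|_{\p M}=f$.
\medskip

{\bf Definition.} The manifold $(M,g)$ is \emph{admissible} if $M\subset\R\times M_0$ and $g=c\,(dx_1^2+g_0)$, where $c$ is smooth and positive and $(M_0,g_0)$ is simple. The last condition means that $\p M_0$ is strictly convex and that every exponential map is a diffeomorphism onto $M_0$.
\medskip

Put $\nu_1=\p_\nu x_1$, $\p M_\pm=\{\pm\nu_1>0\}$ and $\p M_{\rm tan}=\{\nu_1=0\}$. Throughout, $\Gamma_\pm\supset\p M_\pm$ are open subsets of $\p M$, and
$$
\Gamma_{\rm i}=\p M_{\rm tan}\setminus(\Gamma_+\cap\Gamma_-).
$$
Since $g$ is known, the partial data are equivalent to the compact operator
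$$
A_q:L^2(\Gamma_+)\to L^2(\Gamma_-),\qquad A_qf=(\Lambda_q-\Lambda_0)f|_{\Gamma_-}.
$$
The singular values of a compact operator $R$ are written $s_1(R)\ge s_2(R)\ge\cdots$.
\medskip

{\bf Definition.} A compact operator $R$ is \emph{thin} if, for every $C>0$,
$$
s_j(R)=O\big(\exp(-Cj^{1/(n-2)})\big)\quad\text{as }j\to\infty .
$$

In dimension three this says that the singular values decay faster than every exponential. No bound on $\|R\|$ is assumed, and nothing is assumed about the singular vectors.
\medskip

Fix a simple manifold $M_1$ containing $M_0$ in its interior. Its maximal unit speed geodesics $\gamma=\gamma_{p,\theta}$ are parametrized by $p=\gamma(0)\in\p M_1$ and the inward vector $\theta=\dot\gamma(0)$. We call $\gamma$ \emph{free} if some neighborhood of $\R\times\gamma$ meets $\Gamma_{\rm i}$ in a set of surface measure zero. The free geodesics form an open set. For $w\in L^\infty(M)$, extended by zero, and $\lambda\in\R$, let
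$$
I_\lambda w(\gamma)=\iint e^{i\lambda(x_1+ir)}\,w(x_1,\gamma(r))\,dx_1\,dr .
$$

\begin{Theorem}\label{th1}
Let $(M,g)$ be admissible, let $q$ be a potential, and let $R:L^2(\Gamma_+)\to L^2(\Gamma_-)$ be thin. Then, for every $\lambda\in\R$, the function $I_\lambda(cq)$ can be reconstructed on the set of free geodesics from $A_q+R$, by a procedure which does not depend on $R$.
\end{Theorem}

The procedure is formula \eqref{formula} below. It leads to a local and a global reconstruction of the potential.

\begin{Theorem}\label{th2}
In the setting of Theorem~\ref{th1}, let $O\subset M_0$ be relatively open, and let $\mathcal U$ be an open set of free geodesics $\gamma$ with $\gamma\cap M_0\subset O$. Suppose that the geodesic ray transform $L^2(O)\to L^2(\mathcal U)$ is injective. Then $q$ can be reconstructed in $M\cap(\R\times O)$ from $A_q+R$.
\end{Theorem}

If $n\ge4$, the theorem of Uhlmann and Vasy \cite{UV} provides such a set $O$ near each point of $\p M_0$ outside the closure of the projection of $\Gamma_{\rm i}$. For local injectivity on surfaces, see Stefanov \cite{St}.

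\begin{Theorem}\label{th3}
Let $(M,g)$ be admissible, and suppose that $\Gamma_{\rm i}$ has measure zero.
\begin{itemize}
\item[(a)] Every potential $q$ can be reconstructed in $M$ from $A_q+R$, where $R$ is an unknown thin operator.
\item[(b)] For any two distinct potentials $q_1,q_2$ there is $C>0$ such that
\begin{equation}\label{lower}
s_j(A_{q_1}-A_{q_2})\ge\exp(-Cj^{1/(n-2)})\qquad\text{for all }j\ge1.
\end{equation}
\end{itemize}
\end{Theorem}

The hypothesis holds for full data, and whenever $\Gamma_\pm$ are neighborhoods of $\{\pm\nu_1\ge0\}$. It also holds for the disjoint sets $\Gamma_\pm=\p M_\pm$ if $\p M_{\rm tan}$ has measure zero. By (b), the voltages in any subspace of finite codimension in $L^2(\Gamma_+)$ suffice to determine $q$. We record two further consequences.

\begin{Corollary}\label{cor1}
Under the hypotheses of Theorem~\ref{th3}, let $q$ be a potential and $V$ a thin operator on $L^2(M)$ such that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q+V$. Then $q$ can be reconstructed from the partial Dirichlet-to-Neumann map of $-\Delta_g+q+V$, without knowledge of the nonlocal term $V$.
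\end{Corollary}

\begin{Corollary}\label{cor2}
Let $M$ be the unit ball in $\R^n$, and let $q_1,q_2$ be potentials vanishing near $\p M$. Let $(Y_j)$ be an orthonormal basis of spherical harmonics, and let $E$ be a set of indices with
$$
\liminf_{d\to\infty}\ d^{\,2-n}\,\#\{j\in E:\deg Y_j\le d\}=0 .
$$
If $(\Lambda_{q_1}Y_j|Y_k)=(\Lambda_{q_2}Y_j|Y_k)$ for all $j,k\notin E$, then $q_1=q_2$.
\end{Corollary}

These results fall short of a complete answer in two respects. First, we do not know the optimal exponent. For potentials as in Corollary~\ref{cor2} the singular values in \eqref{lower} are $O(\exp(-c'j^{1/(n-1)}))$ for some $c'>0$, so the optimal exponent lies between $1/(n-1)$ and $1/(n-2)$. Second, our method needs a limiting Carleman weight. It does not reach the arbitrary manifolds and patches of \cite{OAI,CFKU}, even for errors of rank one.
\medskip

The idea is that the classical reconstruction is highly redundant. At frequency $\tau$ there are about $\tau^{n-2}$ almost orthogonal complex geometrical optics solutions which measure almost the same quantity. Their pairings form a matrix close to a multiple of the identity. A thin error may change every entry of this matrix by an exponentially large amount, but it moves only a small proportion of the eigenvalues of its real and imaginary parts. The use of a whole family of such solutions, with errors measured in the trace norm, is taken from the work of Chen, Jiang, Liu and Tao \cite{CJLT,CJLT2} on rough conductivities. The Green's operator is a block version of the one in \cite{NaS,As}, and the individual amplitudes come from \cite{DKSU}.
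\medskip

Section~\ref{S2} contains preliminaries. In Section~\ref{S3} we construct the Green's operator and the single layer operator. Section~\ref{S4} treats the boundary integral equation and its regularization, and Section~\ref{S5} the families of solutions. The main results are proved in Section~\ref{S6}.

\section{The Poisson operator and the Dirichlet-to-Neumann map}\label{S2}
We write $\langle\cdot,\cdot\rangle$ for bilinear $L^2$ pairings, $T^t$ for the corresponding transpose and $T^*$ for the Hilbert space adjoint. The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$. Functions on subsets of $\p M$ are extended by zero, and restrictions to such subsets are often left implicit.
\medskip

Let $L=-\Delta_g$ and $\mathcal D=H^2(M)\cap H^1_0(M)$, and let $D:L^2(M)\to\mathcal D$ be the inverse of $L$. The Poisson operator $P:L^2(\p M)\to L^2(M)$ is characterized by
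\begin{equation}\label{poisson}
\langle Pf,L\phi\rangle=-\langle f,\p_\nu\phi\rangle,\qquad\phi\in\mathcal D.
\end{equation}
Thus $P^t=-\p_\nu D$, and $P$ is compact. If $q$ is a potential, then $\id+Dq$ is invertible on $L^2(M)$, and $u=(\id+Dq)^{-1}Pf$ solves $(L+q)u=0$ with boundary value $f$. From $u-Pf=-Dqu$ we get
\begin{equation}\label{DN}
\Lambda_q-\Lambda_0=P^tq\,(\id+Dq)^{-1}P .
\end{equation}

We next remove the conformal factor. Put $\tilde g=dx_1^2+g_0$, $\kappa=c^{(n-2)/4}$ and $q_c=\kappa^{-1}\Delta_{\tilde g}\kappa$. Then $u$ solves $(-\Delta_g+q)u=0$ if and only if $\kappa u$ is annihilated by $-\Delta_{\tilde g}+cq+q_c$. Indicating the metric in the notation, we have
$$
\Lambda_{\tilde g,cq+q_c}-\Lambda_{\tilde g,q_c}=c^{1/2}\kappa\,(\Lambda_{g,q}-\Lambda_{g,0})\,\kappa^{-1}.
$$
The functions $c$ and $q_c$ are known, and thin operators remain thin when composed with bounded ones. Hence \emph{we assume from now on that $c=1$.}

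\section{The Green's operator and the single layer operator}\label{S3}
For $\tau>0$ let $S_\pm=\{\pm\nu_1\ge(3\tau)^{-1}\}\subset\Gamma_\pm$ and $X_\pm=L^2(M)\oplus L^2(S_\pm)$. Define
$$
Q_\pm:\mathcal D\to X_\pm,\qquad Q_\pm\phi=\big(e^{\pm\tau x_1}L(e^{\mp\tau x_1}\phi),\ \tau^{1/2}\p_\nu\phi|_{S_\pm}\big).
$$
We use the Carleman estimate of Kenig and Salo \cite[Proposition~4.2]{KSa}; see also \cite[Proposition~3.1]{As}. It extends from smooth functions to $\mathcal D$ by density.

\begin{Proposition}
There are $C,\tau_0>0$ such that, for $\tau\ge\tau_0$, $\delta>0$ and $\phi\in\mathcal D$,
\begin{multline}\label{carleman}
\tau\|\phi\|_{L^2(M)}+(\delta\tau)^{1/2}\|\p_\nu\phi\|_{L^2(\{\pm\nu_1\le-\delta\})}\\
+\|\p_\nu\phi\|_{L^2(\{-\delta<\pm\nu_1<(3\tau)^{-1}\})}\le C\|Q_\pm\phi\|_{X_\pm}.
\end{multline}
\end{Proposition}

Let $d_0=\max_M|x_1|$. The next construction produces the Green's operator and the single layer operator together, and shows that the latter acts between $L^2$ spaces.

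\begin{Proposition}\label{green}
For $\tau\ge\tau_0$ there is an operator $S_\tau:L^2(\Gamma_-)\to L^2(\Gamma_+)$, independent of the potential, such that $G_\tau=D+PS_\tau P^t$ and $S_\tau$ satisfy
$$
\|e^{-\tau x_1}G_\tau e^{\tau x_1}\|_{L^2(M)\to L^2(M)}\le C\tau^{-1},\qquad\|S_\tau\|\le Ce^{2d_0\tau}.
$$
\end{Proposition}

\begin{proof}
Let $\pi_\pm$ be the orthogonal projection of $X_\pm$ onto the closure of $Q_\pm\mathcal D$. This subspace is invariant under complex conjugation, so $\pi_\pm^t=\pi_\pm$. By \eqref{carleman} there are unique bounded operators $E_\pm:X_\pm\to L^2(M)$ with $E_\pm Q_\pm=\id$ and $E_\pm=E_\pm\pi_\pm$, and their norms are at most $C/\tau$. Let $\iota_\pm:L^2(M)\to X_\pm$ be the inclusions, and set
$$
\mathbf G=(\iota_-E_+)^t+(\id-\pi_+)\iota_+E_-:X_-\to X_+ .
$$
Then $\|\mathbf G\|\le C/\tau$, and we claim that
\begin{equation}\label{twosided}
\mathbf G^tQ_+=\iota_-,\qquad\mathbf GQ_-=\iota_+\qquad\text{on }\mathcal D.
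\end{equation}
The first identity holds because $(\id-\pi_+)Q_+=0$. For the second, let $\phi,\psi\in\mathcal D$. Green's formula gives
$$
\langle(\iota_-E_+)^tQ_-\psi,Q_+\phi\rangle=\langle Q_-\psi,\iota_-\phi\rangle=\langle\iota_+\psi,Q_+\phi\rangle .
$$
The range of $(\iota_-E_+)^t$ lies in that of $\pi_+$, so $(\iota_-E_+)^tQ_-\psi=\pi_+\iota_+\psi$. The second term of $\mathbf G$ contributes $(\id-\pi_+)\iota_+\psi$, and \eqref{twosided} follows.

Let $W_\pm$ act on $X_\pm$ by $W_\pm(w,h)=(e^{\pm\tau x_1}w,\tau^{1/2}e^{\pm\tau x_1}h)$, and name the blocks of $W_+\mathbf GW_-$ as follows:
$$
W_+\mathbf GW_-=\begin{pmatrix}G_\tau&G'\\ G''&S_\tau\end{pmatrix}.
$$
The two norm bounds are immediate. For $w\in L^2(M)$ we have
$$
Q_\pm(e^{\pm\tau x_1}Dw)=W_\pm(w,-P^tw).
$$
By \eqref{twosided}, both $W_+\mathbf GW_-$ and its transpose therefore send $(w,-P^tw)$ to $(Dw,0)$. The first row of the former identity reads $G_\tau-G'P^t=D$. The second row of the latter reads $(G')^t=S_\tau^tP^t$, that is, $G'=PS_\tau$. Hence $G_\tau=D+PS_\tau P^t$.
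\end{proof}

\section{Boundary integral equation}\label{S4}
Fix $K=4d_0+1$. We first solve the equation with exact data.

\begin{Proposition}\label{bie}
Let $q$ be a potential. For all large $\tau$, the operators $\id+G_\tau q$ on $L^2(M)$ and $\id+S_\tau A_q$ on $L^2(\Gamma_+)$ are invertible, and $\|(\id+S_\tau A_q)^{-1}\|\le e^{K\tau}$. For $f^\pm\in L^2(\Gamma_\pm)$,
\begin{equation}\label{identity}
\langle A_q(\id+S_\tau A_q)^{-1}f^+,f^-\rangle=\langle q\,(\id+G_\tau q)^{-1}Pf^+,Pf^-\rangle .
\end{equation}
\end{Proposition}

\begin{proof}
Proposition~\ref{green} and a Neumann series give
\begin{equation}\label{neumann}
e^{-\tau x_1}(\id+G_\tau q)^{-1}e^{\tau x_1}=\id+O(\tau^{-1})
\end{equation}
in operator norm. Put $u=(\id+G_\tau q)^{-1}Pf^+$ and $h=f^+-S_\tau P^tqu$. Then $h\in L^2(\Gamma_+)$ and $\|h\|\le Ce^{4d_0\tau}\|f^+\|$. The formula for $G_\tau$ shows that $(\id+Dq)u=Ph$. By \eqref{DN} we get $A_qh=P^tqu$ on $\Gamma_-$, and so $(\id+S_\tau A_q)h=f^+$. A surjective compact perturbation of the identity is invertible. Finally, $\langle A_qh,f^-\rangle=\langle qu,Pf^-\rangle$.
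\end{proof}

With corrupted data the equation need not be solvable. For a bounded operator $Z$ on a Hilbert space we therefore use the regularized inverse
$$
Z^\dagger=(Z^*Z+\varepsilon^2)^{-1}Z^*,\qquad\varepsilon=e^{-4K\tau}.
$$

\begin{Lemma}\label{reg}
We have $\|Z^\dagger\|\le\varepsilon^{-1}$ and
$$
\|Z_1^\dagger-Z_2^\dagger\|\le\varepsilon^{-2}\|Z_1-Z_2\|,\qquad\rank(Z_1^\dagger-Z_2^\dagger)\le2\rank(Z_1-Z_2).
$$
If $Z$ is invertible, then $\|Z^\dagger-Z^{-1}\|\le\varepsilon^2\|Z^{-1}\|^3$.
\end{Lemma}

\begin{proof}
The operator $\mathbf Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$ is self-adjoint, and $Z^\dagger$ is the lower left block of $(\mathbf Z-i\varepsilon)^{-1}$. The first three claims follow from the bound $\|(\mathbf Z-i\varepsilon)^{-1}\|\le\varepsilon^{-1}$ and the resolvent identity. The last one follows from $Z^{-1}-Z^\dagger=\varepsilon^2(Z^*Z+\varepsilon^2)^{-1}Z^{-1}$.
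\end{proof}

\section{Complex geometrical optics solutions}\label{S5}

\subsection{Harmonic functions with supported traces}
Fix $\lambda\in\R$ and a smooth function $b(p,\theta)$ compactly supported in the set of free geodesics. Choose another such function $b'$, equal to $1$ on $\supp b$. For $p\in\p M_1$ let $(r_p,\theta_p)$ be polar normal coordinates on $M_1$ centered at $p$, and write the volume form of $g_0$ as $J_p\,dr\,d\theta$. Define
$$
a_p^+=e^{i\tau r_p}e^{i\lambda(x_1+ir_p)}J_p^{-1/2}\,b(p,\theta_p),\qquad a_p^-=e^{-i\tau r_p}J_p^{-1/2}\,b'(p,\theta_p).
$$
The phase $x_1+ir_p$ has null gradient. The associated transport operator is a multiple of $J_p^{-1/2}(\p_{x_1}+i\p_r)J_p^{1/2}$, and it annihilates $e^{\mp i\tau r_p}a_p^\pm$. Hence the terms of order $\tau^2$ and $\tau$ cancel when $L$ is applied to $e^{\pm\tau x_1}a^\pm_p$, and
\begin{equation}\label{wkb}
|a_p^\pm|+|e^{\mp\tau x_1}L(e^{\pm\tau x_1}a_p^\pm)|\le C\quad\text{on }M,
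\end{equation}
uniformly in $p$ and $\tau$. The quantity to be reconstructed is
\begin{equation}\label{target}
\mathcal I_q(p)=\int_Mq\,a_p^+a_p^-\,d\mathrm{Vol}_g=\int b(p,\theta)\,I_\lambda q(\gamma_{p,\theta})\,d\theta .
\end{equation}
It does not depend on $\tau$, and the first expression shows that it is continuous in $p$.

\begin{Proposition}\label{cgo}
For $\tau\ge\tau_0$ there are $f_p^\pm\in L^2(\Gamma_\pm)$, independent of the potential, such that $\|f^\pm_p\|\le C\tau^{1/2}e^{d_0\tau}$ and
$$
Pf_p^\pm=e^{\pm\tau x_1}(a_p^\pm+\rho_p^\pm),\qquad\lim_{\tau\to\infty}\ \sup_p\|\rho_p^\pm\|_{L^2(M)}=0 .
$$
\end{Proposition}

\begin{proof}
The two signs are treated in the same way. Write $a=a_p^+$ and $w=e^{-\tau x_1}L(e^{\tau x_1}a)$, and consider the functional
$$
Q_+\phi\longmapsto-\langle w,\phi\rangle+\int_{\p M\setminus\Gamma_+}a\,\p_\nu\phi\,d\sigma,\qquad\phi\in\mathcal D .
$$
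On $\p M\setminus\Gamma_+$ we have $\nu_1\le0$. The part where $\nu_1=0$ lies in $\Gamma_{\rm i}$, and $a=0$ almost everywhere there because $b$ is supported in a compact set of free geodesics. By \eqref{carleman} and \eqref{wkb}, the functional has norm at most
$$
C\big(\tau^{-1}+(\delta\tau)^{-1/2}+\sigma(\{-\delta<\nu_1<0\})^{1/2}\big).
$$
For $\delta=\tau^{-1/2}$ this tends to zero uniformly in $p$. Let $(\rho,s)$ be the element of the closure of $Q_+\mathcal D$ which represents the functional. By Green's formula,
$$
\langle a,e^{\tau x_1}L(e^{-\tau x_1}\phi)\rangle=\langle w,\phi\rangle-\int_{\p M}a\,\p_\nu\phi\,d\sigma .
$$
Adding the identity which defines $(\rho,s)$, we obtain
$$
\langle a+\rho,e^{\tau x_1}L(e^{-\tau x_1}\phi)\rangle=-\langle1_{\Gamma_+}a+\tau^{1/2}s,\p_\nu\phi\rangle .
$$
By \eqref{poisson}, $e^{\tau x_1}(a+\rho)=Pf_p^+$ with $f_p^+=e^{\tau x_1}(1_{\Gamma_+}a+\tau^{1/2}s)$.
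\end{proof}

\subsection{The matrix of pairings}
Fix $p_0\in\p M_1$ and a chart of the $(n-2)$-dimensional manifold $\p M_1$ centered at $p_0$. For small $\eta>0$, let $p_1,\dots,p_N$ be the points of the lattice $(\eta\tau)^{-1}\mathbb Z^{n-2}$ lying in the ball of radius $\eta$. For fixed $\eta$ and large $\tau$,
\begin{equation}\label{count}
C^{-1}(\eta^2\tau)^{n-2}\le N\le C(\eta^2\tau)^{n-2}.
\end{equation}
Let $F_\pm:\C^N\to L^2(\Gamma_\pm)$ be the operator with columns $f^\pm_{p_j}$. For large $\tau$ its norm is at most $e^{K\tau}$. To any bounded operator $A:L^2(\Gamma_+)\to L^2(\Gamma_-)$ we associate the $N\times N$ matrix
\begin{equation}\label{matrix}
T_{\eta,\tau}(A)=F_-^t\,A\,(\id+S_\tau A)^\dagger F_+ .
\end{equation}
Apart from $A$, everything on the right is determined by the known geometry and our choices.

\begin{Proposition}\label{scalar}
For every potential $q$,
$$
\lim_{\eta\to0}\ \limsup_{\tau\to\infty}\ N^{-1}\big\|T_{\eta,\tau}(A_q)-\mathcal I_q(p_0)\id\big\|_1=0 .
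$$
\end{Proposition}

\begin{proof}
By Proposition~\ref{bie} and Lemma~\ref{reg}, replacing the regularized inverse in $T_{\eta,\tau}(A_q)$ by the true one changes the matrix by $O(e^{-3K\tau})$ in operator norm. By \eqref{identity}, \eqref{neumann} and Proposition~\ref{cgo}, the resulting matrix is
$$
(U_-+V_-)^t\,q\,(U_++V_+).
$$
Here $U_\pm:\C^N\to L^2(M)$ has columns $a^\pm_{p_j}$, and the columns of $V_\pm$ tend to zero in $L^2(M)$, uniformly, as $\tau\to\infty$. Thus $\|U_\pm\|_2^2\le CN$ and $\|V_\pm\|_2^2=o(N)$. Since $\|XY\|_1\le\|X\|_2\|Y\|_2$, we get
\begin{equation}\label{step1}
\|T_{\eta,\tau}(A_q)-U_-^tqU_+\|_1=o(N).
\end{equation}

Let $w\in C_0^\infty(M^{\rm int})$. Applying the same inequality to $|q-w|^{1/2}U_\pm$, and using \eqref{wkb}, we find
\begin{equation}\label{step2}
N^{-1}\|U_-^t(q-w)U_+\|_1+|\mathcal I_q(p_0)-\mathcal I_w(p_0)|\le C\|q-w\|_{L^1(M)},
\end{equation}
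where $C$ is independent of $w$, $\eta$ and $\tau$.

It remains to study $U_-^twU_+$. Its diagonal entries are $\mathcal I_w(p_j)$, and they tend to $\mathcal I_w(p_0)$ uniformly as $\eta\to0$. Its other entries are oscillatory integrals with phase $\tau(r_{p_j}-r_{p_k})$. Their amplitudes are supported in $\supp w$ and are uniformly bounded with all derivatives.

Since $M_1$ is simple, the map $p\mapsto\nabla r_p(x')$ is a diffeomorphism of $\p M_1$ onto the unit sphere at $x'$, for each $x'\in M_0$. By compactness,
$$
|\nabla(r_p-r_{p'})|\ge C^{-1}|p-p'|\quad\text{on }M_0 .
$$
All derivatives of $r_p-r_{p'}$ are $O(|p-p'|)$ on $M_0$. After $n$ integrations by parts, the entry with indices $j\ne k$ is therefore at most $C_w(\tau|p_j-p_k|)^{-n}$ in modulus. The sum of these bounds along any row or column is at most
$$
C_w\,\eta^n\sum_{0\ne l\in\mathbb Z^{n-2}}|l|^{-n}\le C'_w\,\eta^n .
$$
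By Schur's test, $\|U_-^twU_+-\mathcal I_w(p_0)\id\|\to0$ as $\eta\to0$, uniformly in $\tau$. Together with \eqref{step1} and \eqref{step2}, this bounds the iterated upper limit in the statement by $C\|q-w\|_{L^1(M)}$, which can be made arbitrarily small.
\end{proof}

\section{Proofs of the main results}\label{S6}
For a Hermitian $N\times N$ matrix $H$, let $\mu(H)$ be its $\lceil N/2\rceil$-th eigenvalue in increasing order. For an arbitrary $N\times N$ matrix $T$ define
$$
\med T=\mu\Big(\frac{T+T^*}2\Big)+i\,\mu\Big(\frac{T-T^*}{2i}\Big).
$$

\begin{Lemma}\label{median}
If $T=\alpha\id+T'+T''$ with $\alpha\in\C$ and $\rank T''\le N/16$, then
$$
|\med T-\alpha|\le16N^{-1}\|T'\|_1 .
$$
\end{Lemma}

\begin{proof}
Put $\delta=8N^{-1}\|T'\|_1$ and $H=(T+T^*)/2$. At most $N/8$ eigenvalues of the Hermitian part of $T'$ exceed $\delta$ in modulus, and the Hermitian part of $T''$ has rank at most $N/8$. Hence $H-\operatorname{Re}\alpha$ is the sum of a Hermitian matrix of norm at most $\delta$ and one of rank at most $N/4$. By the min-max principle, at most $N/4$ of its eigenvalues lie above $\delta$, and at most $N/4$ lie below $-\delta$. So $|\mu(H)-\operatorname{Re}\alpha|\le\delta$. The imaginary part is handled in the same way.
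\end{proof}

\begin{Proposition}\label{robust}
Let $q$ be a potential and let $R:L^2(\Gamma_+)\to L^2(\Gamma_-)$ be compact. There is a function $\omega(\eta,\tau)\ge0$ with $\lim_{\eta\to0}\limsup_{\tau\to\infty}\omega(\eta,\tau)=0$ and a constant $C$ with the following property. For each small $\eta$, all large $\tau$ and all integers $0\le m\le N/48$,
$$
\big|\med T_{\eta,\tau}(A_q+R)-\mathcal I_q(p_0)\big|\le\omega(\eta,\tau)+Ce^{11K\tau}s_{m+1}(R).
$$
\end{Proposition}

\begin{proof}
Write $T=T_{\eta,\tau}$. Truncating the singular value decomposition of $R$ gives an operator $R'$ with $\rank R'\le m$, $\|R'\|\le\|R\|$ and $\|R-R'\|=s_{m+1}(R)$. By \eqref{matrix} and Lemma~\ref{reg},
$$
\rank\big(T(A_q+R')-T(A_q)\big)\le m+2m\le N/16 .
$$
For large $\tau$ the norms of $F_\pm$ and $S_\tau$ are at most $e^{K\tau}$, so the same lemma gives
\begin{align*}
\|T(A_q+R)-T(A_q+R')\|&\le e^{2K\tau}\big(\varepsilon^{-1}+(\|A_q\|+\|R\|)\,\varepsilon^{-2}e^{K\tau}\big)s_{m+1}(R)\\
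&\le Ce^{11K\tau}s_{m+1}(R).
\end{align*}
Now apply Lemma~\ref{median} with $\alpha=\mathcal I_q(p_0)$ and $T''=T(A_q+R')-T(A_q)$. We obtain the claim with $\omega=16N^{-1}\|T(A_q)-\alpha\id\|_1$, which has the required limit by Proposition~\ref{scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $m=\lfloor N/48\rfloor$ in Proposition~\ref{robust}. By \eqref{count}, $(m+1)^{1/(n-2)}\ge C^{-1}\eta^2\tau$. Since $R$ is thin, $e^{11K\tau}s_{m+1}(R)\to0$ as $\tau\to\infty$, for each fixed $\eta$. Therefore
\begin{equation}\label{formula}
\int b(p_0,\theta)\,I_\lambda q(\gamma_{p_0,\theta})\,d\theta=\lim_{\eta\to0}\ \limsup_{\tau\to\infty}\ \med T_{\eta,\tau}(A_q+R),
\end{equation}
where the upper limit is taken separately for the real and imaginary parts. Integrating over $p_0$ gives the pairing of $I_\lambda q$ with $b$. As $b$ is an arbitrary test function on the set of free geodesics, this recovers $I_\lambda q$ there. The case of general $c$ follows from the reduction in Section~\ref{S2}, after subtracting the known function $I_\lambda q_c$.
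\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We expand at $\lambda=0$, following \cite{KSa,As}. Let $q^{(k)}(x')=\int x_1^kq(x_1,x')\,dx_1$. Theorem~\ref{th1} provides the functions
$$
(-i\p_\lambda)^kI_\lambda q(\gamma)\big|_{\lambda=0}=\sum_{l=0}^k\binom kl\int(ir)^{k-l}q^{(l)}(\gamma(r))\,dr,\qquad\gamma\in\mathcal U .
$$
Only the values of $q^{(l)}$ in $O$ occur here. Let $I:L^2(O)\to L^2(\mathcal U)$ be the ray transform, where $\mathcal U$ carries the Liouville measure. It is bounded by Santal\'o's formula. Once $q^{(l)}|_O$ is known for all $l<k$, we know $y=I(q^{(k)}|_O)$. Since $I$ is injective, the spectral theorem gives
$$
q^{(k)}|_O=\lim_{\delta\to0^+}(I^*I+\delta)^{-1}I^*y\quad\text{in }L^2(O).
$$
By induction we obtain all moments of $q$ in the variable $x_1$. They determine the coefficients of the Legendre series of $q$ in $x_1\in[-d_0,d_0]$, which converges to $q$ in $L^2([-d_0,d_0]\times O)$.
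\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Every geodesic is now free. The ray transform of the simple manifold $M_1$ is injective on $L^2(M_0)$. Indeed, its normal operator is elliptic in $M_1^{\rm int}$, so an element of the kernel is smooth, and injectivity on smooth functions is Mukhometov's theorem; see \cite{Sh,StU}. Part (a) is therefore Theorem~\ref{th2} with $O=M_0$.

For (b), put $R=A_{q_1}-A_{q_2}$ and suppose that \eqref{lower} fails for every $C$. Then there are integers $j_k\to\infty$ and numbers $C_k\to\infty$ such that
$$
s_{j_k}(R)\le\exp(-C_k\,j_k^{1/(n-2)}).
$$
Fix $\eta$. By \eqref{count}, there is a constant $B_\eta$ such that $N\ge48j_k$ when $\tau=\tau_k=B_\eta\,j_k^{1/(n-2)}$ and $k$ is large. We apply Proposition~\ref{robust} with $m=j_k-1$ to the two decompositions
$$
A_{q_1}+0=A_{q_2}+R
$$
of the same operator. Since $e^{11K\tau_k}s_{j_k}(R)\to0$, letting $k\to\infty$ and then $\eta\to0$ gives $\mathcal I_{q_1}(p_0)=\mathcal I_{q_2}(p_0)$. This holds for all $p_0$, $b$ and $\lambda$, so $I_\lambda q_1=I_\lambda q_2$ for every $\lambda$. The proof of Theorem~\ref{th2} then shows that $q_1=q_2$.
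\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Formula \eqref{DN} holds for any metric, and with $q+V$ in place of $q$. Hence the Dirichlet-to-Neumann map of $-\Delta_g+q+V$ differs from $\Lambda_q$ by
$$
P^t(\id+qD)^{-1}\,V\,(\id+D(q+V))^{-1}P .
$$
This operator is thin, so Theorem~\ref{th3}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Take $\Gamma_\pm=\p M$ and $R=\Lambda_{q_1}-\Lambda_{q_2}$. Choose $\varrho<1$ such that both potentials are supported in $\{|x|\le\varrho\}$, and let $\Pi_d$ be the orthogonal projection onto the spherical harmonics of degree at most $d$. The operator $P(\id-\Pi_d)$ has norm at most $\varrho^d$ as a map into $L^2(\{|x|\le\varrho\})$. So \eqref{DN} gives
$$
\|R-\Pi_dR\Pi_d\|\le C\varrho^d .
$$
Since $\rank\Pi_d=O(d^{n-1})$, this also proves the upper bound stated in the introduction.

Let $m_d=\#\{j\in E:\deg Y_j\le d\}$. By hypothesis, the matrix of $\Pi_dR\Pi_d$ vanishes outside $m_d$ rows and $m_d$ columns. Hence $s_{2m_d+1}(R)\le C\varrho^d$. Along a sequence of degrees with $m_d=o(d^{n-2})$, this is incompatible with \eqref{lower}. Thus $q_1=q_2$.
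\end{proof}

\end{document}
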